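\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Ph}{\mathcal{P}}

\begin{document}

\title[Factorization of exponential functionals]{A short proof of the factorization of exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patie and Savov showed that, under a monotonicity condition on the jumps, the exponential functional of a possibly killed L\'evy process is distributed as a product of two independent exponential functionals built from its ladder height processes. We give a short proof of their theorem. The Laplace transform of an exponential functional is the only non-negative solution of a linear equation whose kernel is the potential measure. The Wiener-Hopf factorization of this measure shows that the Laplace transform of the product is a solution. The argument uses no moments, no Mellin transform and no approximation of the jumps. It also proves a uniqueness conjecture of Arista and Rivero.
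\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Consider a real L\'evy process $\xi=(\xi_t)_{t\geq0}$ with $\xi_0=0$, sent to $-\infty$ at an independent exponential time $\e_q$ of rate $q\geq0$, where $\e_0=\infty$. Its exponent is
\begin{equation}\label{eq:LK}
\Psi_q(z)=bz+\frac{\sigma^2}{2}z^2+\int_{\R}\left(e^{zy}-1-zy\mathbb{I}_{\{|y|<1\}}\right)\Pi(dy)-q,\qquad z\in i\R.
\end{equation}
Our standing assumption is that $q>0$ or that $\xi$ drifts to $-\infty$. The exponential functional
\[
\I_{\Psi_q}=\int_0^{\e_q}e^{\xi_t}dt
\]
is then a.s.\ finite, see \cite[Theorem 1]{BY05}. The surveys \cite{BY05,MS} describe the many settings in which this variable occurs.

Pardo, Patie and Savov \cite{PPS} discovered that the Wiener-Hopf factorization of $\xi$ induces a factorization of $\I_{\Psi_q}$. They treated unkilled processes with a finite mean, by viewing the law of the functional as the stationary measure of a generalized Ornstein-Uhlenbeck process. Patie and Savov \cite{PS12} removed both restrictions and obtained Theorem \ref{thm:main} below. Their proof reduces the problem to \cite{PPS} by means of a transform of L\'evy exponents, Vigon's theory of philanthropy and several approximations. A second proof follows from their later work \cite{PS13,PS18}, where the Mellin transform of $\I_{\Psi_q}$ is expressed through Bernstein-gamma functions. It gives a more general factorization, but rests on the complex analysis of these functions and on singling out the right solution of a recurrence equation.

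The work closest to ours is that of Arista and Rivero \cite{AR}. They showed that the density $k$ of $\I_{\Psi_q}$ satisfies
\begin{equation}\label{eq:AR}
\int_t^\infty k(s)ds=\int_{\R}k(te^{-y})U(dy)\qquad\text{for a.e.\ }t>0,
\end{equation}
where $U(dy)=\int_0^\infty\P(\xi_t\in dy)dt$ is the potential measure of $\xi$. The idea of approaching the factorization through \eqref{eq:AR} is theirs too, and is announced in the first arXiv version of \cite{AR}, whose proofs we have not consulted. To complete such a proof, one must know that \eqref{eq:AR} determines $k$. The later version of \cite{AR} reports that the first one answered this question only in part, and leaves the general case as a conjecture.

Our observation is that, after a Laplace transform, \eqref{eq:AR} becomes an equation of Feynman-Kac type. The classical resolvent argument for additive functionals, see e.g.\ \cite{FP}, then gives uniqueness in a few lines and with no further assumption. From there the factorization follows by Tonelli's theorem, for killed and unkilled processes at once.

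We now fix the notation needed for the statement. Let $(\tau^+,H^+)$ and $(\tau^-,H^-)$ be the ascending and descending ladder processes of the unkilled version of $\xi$, with $H^-\leq0\leq H^+$. The pairs $(\tau^\pm,\pm H^\pm)$ are possibly killed bivariate subordinators, with Laplace exponents
\[
\Phi_\pm(p,s)=k_\pm+\eta_\pm p+\delta_\pm s+\iint\left(1-e^{-py_1-sy_2}\right)\mu_\pm(dy_1,dy_2),\qquad p,s\geq0,
\]
and $k_+>0$ when the unkilled process drifts to $-\infty$. For a compound Poisson process, one ladder process is taken in the weak sense and the other in the strict sense. The Wiener-Hopf factorization, see \cite[Chapter VI]{Bertoin} or \cite[Chapter 6]{Kyp}, says that with suitably normalized local times
\begin{equation}\label{eq:wh}
\Psi_p(z)=-\Phi_+(p,-z)\Phi_-(p,z),\qquad p\geq0,\ z\in i\R.
\end{equation}
The normalization of one of the two local times may be chosen freely. Put $q_\pm=\Phi_\pm(q,0)$ and, on $(0,\infty)$, $\mu_{q_\pm}(dy)=\int e^{-qy_1}\mu_\pm(dy_1,dy)$. Then
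\begin{equation}\label{eq:bern}
\Phi_\pm(q,s)=q_\pm+\delta_\pm s+\int_0^\infty\left(1-e^{-sy}\right)\mu_{q_\pm}(dy).
\end{equation}
Thus $\phi_{q_+}(z)=-\Phi_+(q,-z)$ is the exponent of a subordinator killed at rate $q_+$, and $\phi_{q_-}(z)=-\Phi_-(q,z)$ is that of the negative of a subordinator killed at rate $q_-$. Finally, $\Ph$ denotes the class of measures on $(0,\infty)$ having a non-increasing density, and $\Pi_+$ is the restriction of $\Pi$ to $(0,\infty)$.

\begin{theorem}[Patie and Savov \cite{PS12}]\label{thm:main}
Let $q\geq0$, and suppose that $\xi$ drifts to $-\infty$ if $q=0$.
\begin{enumerate}[(i)]
\item The law of $\I_{\Psi_q}$ is absolutely continuous, unless $q=0$ and $\xi_t=bt$.
\item We have $q_+>0$, and $q_-=0$ if and only if $q=0$. Suppose that one of the conditions
\[
\mathbf{P}+:\ \ \Pi_+\in\Ph,\qquad\qquad \mathbf{P}^q_\pm:\ \ \mu_{q_+}\in\Ph\text{ and }\mu_{q_-}\in\Ph
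\]
holds. Then the formula
\begin{equation}\label{eq:psi}
\psi^{q_+}(-s)=s\Phi_+(q,s)=\delta_+s^2+q_+s+s^2\int_0^\infty e^{-sy}\mu_{q_+}(y,\infty)dy,\quad s\geq0,
\end{equation}
defines the Laplace exponent of an unkilled spectrally positive L\'evy process with negative mean, and
\begin{equation}\label{eq:main}
\I_{\Psi_q}\stackrel{d}{=}\I_{\phi_{q_-}}\times\I_{\psi^{q_+}},
\end{equation}
where $\times$ denotes a product of independent variables.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The exception in (i) is not stated in \cite{PS12}, but it is needed, since $\I_{\Psi_0}=1/|b|$ in that case. Part (ii) has no exception.
\item We prove (ii) under the sole condition $\mu_{q_+}\in\Ph$, which is implied by each of $\mathbf{P}+$ and $\mathbf{P}^q_\pm$.
\item The only fact about exponential functionals that the proof takes for granted is their finiteness. From fluctuation theory it uses \eqref{eq:wh}, the facts recalled with it, and the linearity of the descending ladder height process in the absence of negative jumps.
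\end{enumerate}
\end{remark}

The proof has two by-products. The first settles the conjecture of \cite{AR} for probability densities. The second is the general factorization of \cite{PS13,PS18}. To state it, we recall from \cite{BY01} that there is a variable $R>0$ such that $\E[R^n]=\prod_{j=1}^n\Phi_+(q,j)$ for all integers $n\geq0$, and that these moments determine its law.

\begin{corollary}\label{cor:main}
Under the standing assumption alone, the following hold.
\begin{enumerate}[(i)]
\item A probability density $k$ on $(0,\infty)$ solves \eqref{eq:AR} if and only if it is a density of $\I_{\Psi_q}$.
\item The formula $\E[h(Y)]=q_+\E[R^{-1}h(R^{-1})]$, for Borel $h\geq0$, defines the law of a positive variable $Y$, and $\I_{\Psi_q}\stackrel{d}{=}\I_{\phi_{q_-}}\times Y$.
\end{enumerate}
\end{corollary}

The theorem is proved in Section \ref{sec:proof} and the corollary in Section \ref{sec:cor}.

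\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For a positive variable $X$, we write $\Lap_X(x)=\E[e^{-xX}]$, $x>0$. We denote by $U_+$ and $U_-$ the potential measures of the processes with exponents $\phi_{q_+}$ and $\phi_{q_-}$. They are carried by $[0,\infty)$ and $(-\infty,0]$ respectively.

Taking $z=0$ in \eqref{eq:wh} gives $q_+q_-=q$, and $q_+=k_+>0$ when $q=0$. This proves the assertions on $q_\pm$. The process with exponent $\phi_{q_-}$ also satisfies the standing assumption: it is killed if $q>0$, and it is non-increasing and not identically zero if $q=0$.

\subsection{An equation for the Laplace transform}

\begin{proposition}\label{prop:key}
The Laplace transform of $\I_{\Psi_q}$ is the only Borel function $f:(0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq:key}
1-f(x)=\int_{\R}xe^yf(xe^y)U(dy),\qquad x>0.
\end{equation}
\end{proposition}

\begin{proof}
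Write $\Lap=\Lap_{\I_{\Psi_q}}$, and let $Kf(x)$ be the right-hand side of \eqref{eq:key}. Fix $x>0$, and set $Z_t=xe^{\xi_t}$ and $A_t=\int_0^tZ_sds$. Then $A_\infty=x\I_{\Psi_q}<\infty$, the measure $dA_t$ vanishes after time $\e_q$, and $Kf(x)=\E\int_0^\infty f(Z_t)dA_t$. By the Markov property at a fixed time $s$, we have on $\{s<\e_q\}$, in the natural filtration of $\xi$,
\begin{equation}\label{eq:markov}
\E\left[e^{-(A_\infty-A_s)}\,\Big|\,\mathcal{F}_s\right]=\Lap(Z_s),\qquad
\E\left[\int_s^\infty f(Z_t)dA_t\,\Big|\,\mathcal{F}_s\right]=Kf(Z_s).
\end{equation}
The first identity gives
\[
1-\Lap(x)=\E\int_0^\infty e^{-(A_\infty-A_s)}dA_s=\E\int_0^\infty\Lap(Z_s)dA_s=K\Lap(x),
\]
so $\Lap$ is a solution. Conversely, let $f\geq0$ satisfy $f+Kf=1$. The second identity in \eqref{eq:markov} and Tonelli's theorem give
\begin{align*}
1-\Lap(x)&=\E\int_0^\infty e^{-A_s}dA_s=\E\int_0^\infty e^{-A_s}\big(f(Z_s)+Kf(Z_s)\big)dA_s\\
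&=\E\int_0^\infty f(Z_t)\left(e^{-A_t}+\int_0^te^{-A_s}dA_s\right)dA_t.
\end{align*}
The last bracket equals $1$. Hence $1-\Lap(x)=Kf(x)=1-f(x)$.
\end{proof}

\subsection{The potential measures of the factors}

The next lemma consists of two known restatements of \eqref{eq:wh}. The second is Vigon's \emph{\'equation amicale invers\'ee} \cite{Vigon}, whose killed form appears in \cite{PS12,PS18}. We include the short proofs.

\begin{lemma}\label{lem:wh}
We have $U=U_+*U_-$ and, for every non-negative $f\in C_c^\infty(0,\infty)$, extended by $0$ to $\R$,
\begin{equation}\label{eq:vigon}
\int_0^\infty f(y)\mu_{q_+}(dy)=\int U_-(dr)\int_0^\infty f(r+y)\Pi(dy).
\end{equation}
In particular, $\mathbf{P}+$ implies $\mu_{q_+}\in\Ph$.
\end{lemma}

\begin{proof}
Let first $q>0$. The measures $U$ and $U_\pm$ are finite, with Fourier transforms $-1/\Psi_q$ and $-1/\phi_{q_\pm}$. So \eqref{eq:wh} says that $U=U_+*U_-$, and also that
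\begin{equation}\label{eq:fourier}
\phi_{q_+}(iu)=\int e^{iur}\Psi_q(iu)U_-(dr),\qquad u\in\R.
\end{equation}
Write $f(x)=\int e^{iux}g(u)du$ with $g$ a Schwartz function. Since $f$ vanishes near every $r\leq0$, formulas \eqref{eq:LK} and \eqref{eq:bern} yield, for such $r$,
\[
\int e^{iur}\Psi_q(iu)g(u)du=\int_0^\infty f(r+y)\Pi(dy),\qquad
\int\phi_{q_+}(iu)g(u)du=\int_0^\infty f\,d\mu_{q_+}.
\]
Integrating \eqref{eq:fourier} against $g(u)du$ gives \eqref{eq:vigon}. Fubini's theorem applies because $|\Psi_q(iu)|=O(1+u^2)$.

To reach $q=0$, keep the unkilled process fixed and let $q\downarrow0$. The measures $U$, $\mu_{q_+}$ and
\[
U_\pm(dy)=\int_0^\infty\E\left[e^{-q\tau^\pm_t};\,H^\pm_t\in dy\right]dt
\]
depend on $q$ only through discount factors that increase to $1$. Both identities therefore persist, by monotone convergence.

Finally, if $\Pi_+$ has a non-increasing density $\pi$, then by \eqref{eq:vigon} the measure $\mu_{q_+}$ has the density $y\mapsto\int\pi(y-r)U_-(dr)$, which is non-increasing.
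\end{proof}

\begin{lemma}\label{lem:psi}
If $\mu_{q_+}\in\Ph$, then \eqref{eq:psi} defines the Laplace exponent of an unkilled spectrally positive L\'evy process with mean $-q_+$. Its potential measure is $U_+*\lambda$, where $\lambda$ is Lebesgue measure on $(-\infty,0)$.
\end{lemma}

\begin{proof}
Write $\mu_{q_+}(dy)=\nu(y,\infty)dy$ for a measure $\nu$ on $(0,\infty)$. As $1\wedge y$ is $\mu_{q_+}$-integrable, $v\wedge v^2$ is $\nu$-integrable. Tonelli's theorem, applied to \eqref{eq:bern}, gives the second equality in \eqref{eq:psi}, as well as
\[
s\Phi_+(q,s)=q_+s+\delta_+s^2+\int_0^\infty\left(e^{-sv}-1+sv\right)\nu(dv).
\]
This is the L\'evy-Khintchine formula of a process with no negative jumps and mean $-q_+<0$. With the negative of the running infimum as local time, the descending ladder height process of such a process is $t\mapsto-t$, see \cite[Section VII.1]{Bertoin}. Its potential measure is $\lambda$. Since $\psi^{q_+}(z)=-\Phi_+(q,-z)\,z$, identity \eqref{eq:wh} for the new process shows that its ascending ladder height process has exponent $\phi_{q_+}$. It remains to apply Lemma \ref{lem:wh} to the new process.
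\end{proof}

\subsection{The factorization}

\begin{proposition}\label{prop:product}
Let $Y$ be a positive random variable such that
\begin{equation}\label{eq:Y}
\E\left[Ye^{-uY}\right]=\int e^y\Lap_Y(ue^y)U_+(dy),\qquad u>0.
\end{equation}
Then $\I_{\Psi_q}\stackrel{d}{=}\I_{\phi_{q_-}}\times Y$.
\end{proposition}

\begin{proof}
Take $X=\I_{\phi_{q_-}}$ independent of $Y$, and put $f=\Lap_{XY}$. Evaluating \eqref{eq:Y} at $uX$ and averaging over $X$, we get
\[
\E\left[Y\Lap_X(uY)\right]=\int e^yf(ue^y)U_+(dy),\qquad u>0.
\]
By Proposition \ref{prop:key}, $\Lap_X$ solves \eqref{eq:key} with $U_-$ in place of $U$. Evaluating that equation at $xY$ and averaging over $Y$, we get
\[
1-f(x)=\int xe^r\,\E\left[Y\Lap_X(xe^rY)\right]U_-(dr)=\iint xe^{r+y}f(xe^{r+y})U_+(dy)U_-(dr).
\]
Since $U_+*U_-=U$, the function $f$ solves \eqref{eq:key}. By Proposition \ref{prop:key}, it is the Laplace transform of $\I_{\Psi_q}$.
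\end{proof}

We can now finish the proof of part (ii). Under either condition, $\mu_{q_+}\in\Ph$ by Lemma \ref{lem:wh}, so Lemma \ref{lem:psi} provides the process with exponent $\psi^{q_+}$. Let $Y=\I_{\psi^{q_+}}$. Proposition \ref{prop:key} for this process, whose potential measure is $U_+*\lambda$, and the substitution $u=xe^r$ give
\[
1-\Lap_Y(x)=\int_{-\infty}^0dr\int xe^{r+y}\Lap_Y(xe^{r+y})U_+(dy)=\int_0^xdu\int e^y\Lap_Y(ue^y)U_+(dy).
\]
The left-hand side equals $\int_0^x\E[Ye^{-uY}]du$, so \eqref{eq:Y} holds for almost every $u$. Both sides of \eqref{eq:Y} are right-continuous in $u$, by monotone convergence, so it holds for all $u>0$. Proposition \ref{prop:product} yields \eqref{eq:main}.

\subsection{Absolute continuity}

Part (i) is due to Bertoin, Lindner and Maller \cite{BLM} for $q=0$, and to \cite{PS12,PRS} for $q>0$. In the spirit of \cite{BLM}, we condition on everything except one real variable and use the following fact.

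Let $F$ be a primitive, on an interval, of a locally integrable function $h$ which is everywhere positive or everywhere negative. If $T$ takes its values in this interval and has a density, then $F(T)$ has a density. Indeed, for a Lebesgue-null Borel set $N$, a change of variables gives $\int\mathbb{I}_{\{F(t)\in N\}}|h(t)|dt=0$, so $F^{-1}(N)$ is null.

If $q>0$, we condition on the unkilled path, and apply this fact with $T=\e_q$ and with $h$ the exponential of that path.

If $q=0$ and $\Pi\neq0$, choose $\varepsilon>0$ with $\Pi(\{|y|>\varepsilon\})>0$. Let $T_1<T_2<\cdots$ and $J_1,J_2,\ldots$ be the times and sizes of the jumps exceeding $\varepsilon$ in absolute value, and let $\xi'$ be $\xi$ with these jumps removed. Given $\xi'$, $(J_n)_{n\geq1}$ and $(T_n)_{n\geq2}$, the time $T_1$ is uniform on $(0,T_2)$, and
\[
\I_{\Psi_0}=\left(1-e^{J_1}\right)\int_0^{T_1}e^{\xi'_t}dt+\left(e^{J_1}\int_0^{T_2}e^{\xi'_t}dt+\int_{T_2}^\infty e^{\xi_t}dt\right).
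\]
The last bracket is fixed by the conditioning and $J_1\neq0$, so the fact applies with $T=T_1$.

If $q=0$, $\Pi=0$ and $\sigma>0$, then $\xi_t=bt+\sigma B_t$ for a Brownian motion $B$, and the Gaussian process $\xi'_t=\xi_t-\sigma(t\wedge1)B_1$ is independent of $B_1$. Given $\xi'$, we have $\I_{\Psi_0}=F(B_1)$ with $F(x)=\int_0^\infty e^{\xi'_t+\sigma(t\wedge1)x}dt$. This function is finite, because $F(x)\leq e^{\sigma|x-B_1|}\I_{\Psi_0}$, and it is smooth with $F'>0$. The fact applies with $T=B_1$.

The only case left is the excluded one, and Theorem \ref{thm:main} is proved.\qed

\section{Proof of Corollary \ref{cor:main}}\label{sec:cor}

For (i), let $f$ be the Laplace transform of $k$, and integrate both sides of \eqref{eq:AR} against $xe^{-xt}dt$. The left-hand side gives $1-f(x)$ and the right-hand side gives $\int xe^yf(xe^y)U(dy)$. By injectivity of the Laplace transform, \eqref{eq:AR} is thus equivalent to \eqref{eq:key}, and Proposition \ref{prop:key} applies.

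For (ii), we use an identity found in \cite{AR}: for every Borel $h\geq0$,
\begin{equation}\label{eq:R}
\E[h(R)]=\int\E\left[e^{-y}R\,h(e^{-y}R)\right]U_+(dy).
\end{equation}
To check it, note that for $h(t)=t^n$, $n\geq0$, the right-hand side equals $\E[R^{n+1}]/\Phi_+(q,n+1)=\E[R^n]$, and that the law of $R$ is determined by its moments. The choice $h(t)=1/t$ in \eqref{eq:R} gives $\E[R^{-1}]=U_+(\R)=1/q_+$, so the law of $Y$ is a probability measure. The choice $h(t)=q_+t^{-2}e^{-u/t}$ gives \eqref{eq:Y}, and Proposition \ref{prop:product} completes the proof.\qed

\end{document}
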